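\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\hC}{\widehat C}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\Csm}{C_{\mathrm{sm}}}
\newcommand{\Cmass}{C_{\mathrm{mass}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
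\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Functional inequalities via reduced networks and small sets]
{Poincar\'e and logarithmic Sobolev constants for metastable Markov chains
via reduced networks and small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Poincar\'e and logarithmic Sobolev constants of reversible metastable
Markov chains on countable state spaces, for any number of metastable sets. The first is
asymptotically that of a reduced chain with one state per metastable set. The second is
asymptotically the larger of two numbers: the constant of the reduced chain, and a
Faber--Krahn constant of small sets. We assume no non-degeneracy, no local logarithmic
Sobolev inequality and no lower bound on the invariant measure. The error terms have
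optimal order and universal constants. For two metastable sets we obtain necessary and
sufficient conditions for the formulas of Schlichting and Slowik. As an application, we
remove the non-degeneracy condition from their result on the random field Curie--Weiss model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metastable Markov chain equilibrates quickly inside each of several valleys and moves
between them only rarely. On the long time scale it resembles a chain with one state per
valley. For reversible chains, potential theory expresses the rates of this reduced chain
through capacities \cite{BL10,BdH15}. It is natural to ask whether the reduced chain also
determines the optimal constants in functional inequalities. The following answers are known.
\begin{enumerate}
\item[(i)] The small eigenvalues of chains with metastable points were computed in
\cite{BEGK02} under non-degeneracy conditions. For two valleys, the spectral gap was
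expressed through soft capacities in \cite{BG16}. For diffusions, Eyring--Kramers formulas
for the Poincar\'e and the logarithmic Sobolev constant were obtained in \cite{MS14}.
\item[(ii)] Schlichting and Slowik \cite[Theorem~1.14]{SS19} treated chains with two
metastable sets $M_1,M_2$ and valleys $\cS_1,\cS_2$. They proved that
\begin{equation}\label{eq:SS}
 C_\PI\approx\frac{\mu[\cS_1]\mu[\cS_2]}{\capa(M_1,M_2)},\qquad
 C_\LSI\approx\frac{1}{\Lambda(\mu[\cS_1],\mu[\cS_2])}\,
 \frac{\mu[\cS_1]\mu[\cS_2]}{\capa(M_1,M_2)},
\end{equation}
where $\Lambda$ is the logarithmic mean. Their relative errors are square roots of the small
parameters. The second formula needs logarithmic Sobolev inequalities in the $M_i$ and a
lower bound on $\min_x\mu(x)$. For more than two sets, their lower bounds are maxima over
pairs and their upper bounds are sums over pairs \cite[Theorems~3.5 and~3.9]{SS19}. These
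do not match in general.
\end{enumerate}

We give matching asymptotics for any number of sets, under assumptions at the level of the
Poincar\'e inequality only. In this generality the reduced chain does not determine $C_\LSI$.
The correct formula is
\[
 C_\LSI\approx\max\{\hC_\LSI,\Theta\},\qquad
 \Theta=\sup_{A\text{ small}}\frac{\ln(1/\mu[A])}{\lambda(A)},
\]
where $\hC_\LSI$ is the constant of the reduced chain and $\lambda(A)$ is the Dirichlet
eigenvalue of $A$. It holds whatever the relative size of the two terms.

\medskip\noindent\textbf{Starting ideas.}
The usual splitting of the entropy into a local and a macroscopic part bounds each part by
the whole energy, and so produces a \emph{sum} of constants. We split the function instead,
by cutting it at a height that no function of the same norm which is constant on the valleys
can reach. The lower part is governed by the reduced chain, and the upper part has small
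support. Their energies add up to at most the total energy, which produces a \emph{maximum}.
All interaction terms are controlled by a local Poincar\'e inequality.

The rest of this section contains the setting and the results. Section~\ref{sec:FI} proves
functional inequalities for an arbitrary partition of the state space.
Section~\ref{sec:meta} applies them to metastable chains, and Section~\ref{sec:CW} to the
random field Curie--Weiss model. Appendix~\ref{sec:ex} shows that the error terms are optimal.

\subsection{Setting}

Let $X$ be an irreducible, non-explosive Markov chain in continuous time on a countable set
$\cS$. It has jump rates $p(x,y)$ and generator $L$, and it is reversible for a probability
measure $\mu$. A discrete-time chain is included by running it with a Poisson clock of rate
one. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product
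of $\ell^2(\mu)$, and set
\[
 \cE(f)=\frac12\sum_{x,y}\mu(x)p(x,y)(f(x)-f(y))^2,\qquad
 \cD=\{f\in\ell^2(\mu):\cE(f)<\infty\}.
\]
Integrals, variances and entropies refer to $\mu$ unless indicated, with
$\Ent[f^2]=\int f^2\ln(f^2/\|f\|^2)$. The constants $C_\PI,C_\LSI\in[0,\infty]$ are the best
ones in
\[
 \Var[f]\le C_\PI\,\cE(f),\qquad \Ent[f^2]\le C_\LSI\,\cE(f),\qquad f\in\cD .
\]
Linearization around a constant gives $2C_\PI\le C_\LSI$. The letter $c$ denotes a universal
constant whose value may change.

Fix a partition of $\cS$ into non-empty sets $\cS_1,\dots,\cS_K$, and put
\[
 m_i=\mu[\cS_i],\qquad m_*=\min_i m_i,\qquad \ell_*=\ln(\me/m_*).
\]
We identify $a\in\R^K$ with the \emph{step function} $\sum_ia_i\one_{\cS_i}$. Let $\Pi f$ be
the step function given by the averages of $f$ over the $\cS_i$.

\begin{defn}[Small sets]
A non-empty set $A$ is \emph{small} if $\mu[A]\le m_*/2$. Let $\lambda(A)$ be the infimum of
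$\cE(g)/\|g\|^2$ over non-zero $g\in\cD$ that vanish outside $A$. With $\sup\emptyset=0$, define
\[
 \Theta=\sup_{A\text{ small}}\frac{\ln(1/\mu[A])}{\lambda(A)},\qquad
 \Csm=\sup\Big\{\frac{\Ent[g^2]}{\cE(g)}: g\in\cD,\ \{g\ne0\}\text{ is small}\Big\}.
\]
\end{defn}

For $K\ge2$, fix non-empty sets $M_i\subset\cS_i$, the metastable sets, and let
$M=\bigcup_iM_i$. Let $\Pi_Mf$ be the step function given by the averages of $f$ over the
$M_i$. As usual, $\capa(A,B)$ is the infimum of $\cE(f)$ over $f\in\cD$ with $f|_A=1$ and
$f|_B=0$. We assume that $\capa_i:=\capa(M_i,M\setminus M_i)$ is finite. Its minimizer is
\[
 h_i(x)=\Prob_x[X(\sigma)\in M_i],\qquad \sigma=\inf\{t\ge0:X(t)\in M\}.
\]
For $a\in\R^K$, the function $h^a=\sum_ia_ih_i$ minimizes $\cE$ among the functions that
equal $a_i$ on $M_i$ for all $i$.

\begin{defn}[Reduced chain]
The reduced chain lives on $\{1,\dots,K\}$. It has the reversible measure $(m_i)$ and the
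Dirichlet form
\[
 \hE(a)=\cE(h^a)=\frac12\sum_{i\ne j}\hat c_{ij}(a_i-a_j)^2,\qquad
 \hat c_{ij}=-\cE(h_i,h_j)\ge0 .
\]
Its Poincar\'e and logarithmic Sobolev constants are denoted by $\hC_\PI$ and $\hC_\LSI$.
\end{defn}

By polarization, $2\hat c_{ij}=\capa_i+\capa_j-\capa(M_i\cup M_j,M\setminus(M_i\cup M_j))$,
with $\capa(M,\emptyset)=0$; compare \cite{BL10}. For $K=2$, the constants $\hC_\PI$ and
$\hC_\LSI$ are exactly the right-hand sides of \eqref{eq:SS}, by the formula for the
two-point space \cite[Theorem~A.2]{DSC96}.

\begin{defn}[Parameters]
The \emph{escape rate} is $q=\max_i\capa_i/m_i$. The \emph{local relaxation time} $T$ is the
best constant in
\[
 \|f-\Pi_Mf\|^2\le T\,\cE(f),\qquad f\in\cD .
\]
The \emph{irregularity} $\kappa\in[0,1]$ is the best constant in
\[
 \cE(h^a,g)^2\le\kappa\,\hE(a)\,\cE(g),\qquad a\in\R^K,\quad g\in\cD,\quad \Pi_Mg=0 .
\]
\end{defn}

The product $qT$ measures the separation of time scales. If every $M_i$ is a single point,
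then $\kappa=0$.

For comparison we recall the hypotheses of \cite{SS19}, which concern discrete time. Put
\[
 q_0=\max_i\frac{\capa_i}{\mu[M_i]},\qquad
 T_0=\sup_{\emptyset\ne A\subset\cS\setminus M}\frac{\mu[A]}{\capa(A,M)}\ge1,
\]
with $T_0=1$ if $M=\cS$. For $i\ne j$ and $x\in M_i$, let $e_{ij}(x)$ be the probability that
the chain started in $x$ visits $M_j$ before it returns to $M_i$. Let $\mu_{M_i}$ be $\mu$
conditioned on $M_i$.
\begin{enumerate}
\item[(H1)] ($\varrho$-metastability) $Kq_0T_0\le\varrho$, and $h_i=\max_jh_j$ on $\cS_i$.
\item[(H2)] (Local mixing) $\sum_i\mu[M_i]\Var_{\mu_{M_i}}[f]\le C_{\PI,\cM}\,\cE(f)$ for all
$f\in\cD$, where $C_{\PI,\cM}\ge1$.
\item[(H3)] (Regularity) For all $i\ne j$,
\[
 \Var_{\mu_{M_i}}\Big[\frac{\mu[M_i]\,e_{ij}}{\capa(M_i,M_j)}\Big]
 \le\frac{\eta\,\mu[M_i]}{\capa(M_i,M_j)} .
\]
\end{enumerate}
For the logarithmic Sobolev constant, \cite{SS19} also uses an entropic analogue
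$C_{\LSI,\cM}\ge C_{\PI,\cM}$ of the constant in (H2), and
$\Cmass=\max_i\sup_{x\in\cS_i}\ln(1+\me^2m_i/\mu(x))$. The relative errors proved there for
the two formulas in \eqref{eq:SS} are of order
\begin{equation}\label{eq:SSerr}
 \sqrt{C_{\PI,\cM}(\varrho+\eta)}\qquad\text{and}\qquad
 \sqrt{\Cmass\,C_{\LSI,\cM}(\varrho+\eta)} .
\end{equation}

\subsection{Main result}

\begin{thm}\label{thm:main}
There are universal constants $\eps_0\in(0,1/\me)$ and $c$ with the following property. Let
$K\ge2$, $qT\le\eps$ with $0<\eps\le\eps_0$, and $\kappa\le1/2$. Put
$\delta=\kappa+\eps\ln(1/\eps)$. Then
\begin{equation}\label{eq:mainPI}
 (1-c\delta)\,\hC_\PI\le C_\PI\le(1+c\delta)\,\hC_\PI
\end{equation}
and
\begin{equation}\label{eq:mainLSI}
 \max\big\{(1-c\delta)\,\hC_\LSI,\ \Theta\big\}\le C_\LSI\le
 \max\big\{(1+c\delta)\,\hC_\LSI,\ (1+c\eps^{2/3})\,\Theta\big\}.
\end{equation}
\end{thm}

The constants do not depend on $K$ or on the masses $m_i$, and $\Theta=\infty$ is allowed.
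None of the three error terms $\kappa$, $\eps\ln(1/\eps)$ and $\eps^{2/3}$ can be improved in
order; see Appendix~\ref{sec:ex}. The theorem contains the result of \cite{SS19} in the
following stronger form.

\begin{cor}\label{cor:SS}
For a discrete-time chain, \textup{(H1)--(H3)} imply
\begin{equation}\label{eq:param}
 qT\le25K\,C_{\PI,\cM}\,\varrho,\qquad \kappa\le K^3C_{\PI,\cM}(\varrho+\eta).
\end{equation}
Put $\zeta=C_{\PI,\cM}\,\varrho$ and $\delta'=C_{\PI,\cM}\,\eta+\zeta\ln(1/\zeta)$. If
$C_{\PI,\cM}(\varrho+\eta)$ is sufficiently small in terms of $K$, then
\[
 C_\PI=\hC_\PI\,(1+O_K(\delta')),\qquad
 C_\LSI=\max\{\hC_\LSI,\Theta\}\,(1+O_K(\delta'+\zeta^{2/3})).
\]
If also $\Cmass\,\zeta$ is sufficiently small in terms of $K$, then
$C_\LSI=\hC_\LSI\,(1+O_K(\delta'))$.
\end{cor}

Compared with \eqref{eq:SSerr}, the square roots are gone, $C_{\LSI,\cM}$ is not needed, and
$\Cmass$ does not enter the error.

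Regularity can be dropped as well, if the reduced form is defined through averages. Let $T_\Pi$
be the best constant in $\|f-\Pi f\|^2\le T_\Pi\,\cE(f)$, so that $T_\Pi\le T$. Set
\[
 Q(a)=\inf\{\cE(f):f\in\cD,\ \Pi f=a\},\qquad
 C^Q_\PI=\sup_a\frac{\Var[a]}{Q(a)},\qquad C^Q_\LSI=\sup_a\frac{\Ent[a^2]}{Q(a)},
\]
where the suprema are over non-constant $a\in\R^K$. The next theorem involves no metastable
sets and no small parameter.

\begin{thm}\label{thm:general}
For every partition with $K\ge1$ and $T_\Pi<\infty$,
\begin{gather}
 C^Q_\PI\le C_\PI\le C^Q_\PI+T_\Pi,\label{eq:genPI}\\
 \max\big\{C^Q_\LSI-c\,\ell_*T_\Pi,\ \Csm\big\}\le C_\LSI
 \le\max\big\{C^Q_\LSI,\ \Csm\big\}+c\,\ell_*T_\Pi,\label{eq:genLSI}\\
 \Theta\le\Csm\le\Theta+11\,\Theta^{1/3}\,T_\Pi^{2/3}.\label{eq:genFK}
\end{gather}
\end{thm}

For two sets this tells us exactly when \eqref{eq:SS} is true.

\begin{cor}\label{cor:two}
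Let $K=2$ and $qT\le\eps\le\eps_0$. Then $\kappa<1$, and
\[
 C_\PI=\frac{\hC_\PI}{1-\kappa}\,\big(1+O(\sqrt\eps)\big),\qquad
 C_\LSI=\max\Big\{\frac{\hC_\LSI}{1-\kappa},\,\Theta\Big\}\big(1+O(\sqrt\eps)\big).
\]
Hence, along a sequence of chains with $qT\to0$, the first formula in \eqref{eq:SS} holds if
and only if $\kappa\to0$. The second holds if and only if $\kappa\to0$ and
$\limsup\Theta/\hC_\LSI\le1$.
\end{cor}

\begin{rem}
For $K\ge3$, the constant $\hC_\LSI$ is the value of a $K$-dimensional variational problem.
No further reduction is possible in general, since every reversible chain on $K$ points is
its own reduced chain. On an infinite state space, $C_\LSI$ can be finite only if the rates
are unbounded. This is why we work in continuous time.
\end{rem}

We now relate these statements to the literature. The bound $\Theta\le C_\LSI$ goes back to
the spectral profile of Goel, Montenegro and Tetali \cite{GMT06}. For finite chains and $K=1$,
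Hermon and Peres \cite[Theorem~1.2]{HP18} proved $C_\LSI\le2\Theta+2(1+\ln49)C_\PI$.
Theorem~\ref{thm:general} with $K=1$ gives
\[
 C_\LSI\le\Theta+11\,\Theta^{1/3}C_\PI^{2/3}+c\,C_\PI ,
\]
so their characterization is asymptotically exact whenever $C_\LSI\gg C_\PI$. The
decomposition theorem of \cite{JSTV04} requires local logarithmic Sobolev inequalities and
loses constant factors. For $K=2$, the form $Q$ is a discrete counterpart of the mean
difference estimate and the weighted transport distance of \cite{MS14}. It plays the same
role as the soft capacities of \cite{BG16}. That an electrical network should describe
degenerate barriers was anticipated in \cite[Remark~1.23]{SS19}.

Our proofs adapt several known devices. Lemma~\ref{lem:rothaus} is a variant of the lemma of
Rothaus \cite{Ro85}, \cite[Lemma~5.1.4]{BGL14}, and is proved in the same way. The use of
extremal functions in Proposition~\ref{prop:lower} also goes back to Rothaus \cite{Ro81}.
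Lemma~\ref{lem:FK} combines level-set slicing \cite{BCLS95} with IMS localization \cite{Si83}.

\subsection{Random field Curie--Weiss model}

On $\cS=\{-1,1\}^N$ consider the single-flip Metropolis chain at inverse temperature $\beta$ for
\[
 H(\omega)=-\frac1{2N}\Big(\sum_{k=1}^N\omega_k\Big)^2-\sum_{k=1}^N\xi_k\omega_k ,
\]
where the $\xi_k$ are i.i.d.\ with $|\xi_k|\le\xi_\infty$. As in \cite[Section~1.3]{SS19},
divide $[-\xi_\infty,\xi_\infty]$ into $n$ equal intervals and group the sites according to
their field. We keep \cite[Assumption~1.18]{SS19}: almost surely, for large $N$, the free
energy of the $n$ block magnetizations has $K\ge2$ local minima. Let $M_i$ be the set of
configurations whose block magnetizations are the lattice approximation of the $i$th minimum.
Choose the valleys as in (H1), and let $\Delta$ be the limit as $N\to\infty$ of the smallest
barrier, which is called $\Delta_{K-1}$ in \cite{SS19}.

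\begin{cor}\label{cor:CW}
Let $0<\gamma<\Delta$. Almost surely, for all sufficiently large $n$ and as $N\to\infty$,
\[
 C_\PI=\hC_\PI\big(1+O(\me^{-\gamma\beta N})\big),\qquad
 C_\LSI=\hC_\LSI\big(1+O(\me^{-\gamma\beta N})\big).
\]
\end{cor}

The corresponding result \cite[Theorem~1.24]{SS19} requires the largest barrier to be
separated from all others. Here the barriers may coincide. For $K=2$ the admissible range of
$\gamma$ is doubled.

\section{Functional inequalities}\label{sec:FI}

In this section we prove Theorem~\ref{thm:general}, so we assume $T_\Pi<\infty$. The space
$\{g\in\cD:\Pi g=0\}$ is then complete for the norm $\cE^{1/2}$. Every step function is the
projection of a finitely supported function. Hence the infimum defining $Q(a)$ is attained,
and $Q$ is a quadratic form. By irreducibility it vanishes only on constants. The identity
$\Var[f]=\Var[\Pi f]+\|f-\Pi f\|^2$ gives \eqref{eq:genPI} at once.

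Put $R=m_*^{-1/2}\ge1$. Then $\ell_*=1+2\ln R$, and every step function satisfies
\begin{equation}\label{eq:step}
 |a|\le R\,\|a\| .
\end{equation}

\subsection{Functions with small support}

If $\{g\ne0\}$ is small, the Cauchy--Schwarz inequality in each $\cS_i$ gives
$\|\Pi g\|^2\le\|g\|^2/2$. Therefore
\begin{equation}\label{eq:small}
 \|g\|^2\le2\,T_\Pi\,\cE(g).
\end{equation}

\begin{lem}\label{lem:FK}
The estimate \eqref{eq:genFK} holds.
\end{lem}

\begin{proof}
If $g$ vanishes outside $A$, Jensen's inequality gives $\Ent[g^2]\ge\|g\|^2\ln(1/\mu[A])$.
Thus $\Theta\le\Csm$.

For the upper bound we may assume that small sets exist and that $\Theta<\infty$. Then
$\Theta>0$ and $T_\Pi>0$. Let $g$ have small support and $\|g\|=1$. Since
$\cE(|g|)\le\cE(g)$, we may take $g\ge0$. Fix $w>0$. Let $\chi(s)=\cos(\pi s/2w)$ for
$|s|\le w$ and $\chi(s)=0$ otherwise, and put $\chi_k(s)=\chi(s-kw)$ for $k\in\mathbb Z$. Then
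$\sum_k\chi_k^2=1$ and, almost everywhere, $\sum_k(\chi_k')^2=\pi^2/4w^2$. Consequently, the
curve $t\mapsto(t\chi_k(\ln t))_k$ in $\ell^2(\mathbb Z)$, extended by $0$ at $t=0$, has
squared speed
\[
 \sum_k(\chi_k+\chi_k')^2=1+\frac{\pi^2}{4w^2}.
\]
The functions $g_k=g\,\chi_k(\ln g)$ therefore satisfy
\[
 \sum_kg_k^2=g^2,\qquad \sum_k\cE(g_k)\le\Big(1+\frac{\pi^2}{4w^2}\Big)\cE(g).
\]
The set $A_k=\{g_k\neq0\}=\{\me^{(k-1)w}<g<\me^{(k+1)w}\}$ is small or empty. By Markov's
inequality, $\mu[A_k]\le\me^{-2(k-1)w}$. Hence $\ln g^2\le\ln(1/\mu[A_k])+4w$ on $A_k$, and
\[
 \Ent[g^2]=\sum_k\int g_k^2\ln g^2\le\Theta\sum_k\cE(g_k)+4w\|g\|^2
 \overset{\eqref{eq:small}}{\le}\Big(\Theta+\frac{\pi^2\Theta}{4w^2}+8wT_\Pi\Big)\cE(g).
\]
Choose $w=(\Theta/T_\Pi)^{1/3}$ and note that $\pi^2/4+8<11$.
\end{proof}

\subsection{Upper bound on the entropy}

\begin{lem}\label{lem:rothaus}
Let $f$ be bounded with $\|f\|=1$, and put $a=\Pi f$ and $v=f-a$. Then
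\[
 \Ent[f^2]\le\Ent[a^2]+2\int v^2\ln(R+|v|)+2\|v\|^2 .
\]
\end{lem}

\begin{proof}
This is clear if $a=0$. Otherwise, for $t\in[0,1]$ let $f_t=a+tv$,
$N_t=\|f_t\|^2=\|a\|^2+t^2\|v\|^2>0$ and $\varphi(t)=\Ent[f_t^2]$. The function
$s\mapsto s^2\ln s^2$ is $C^1$ with a locally absolutely continuous derivative, and so is
$\varphi$. Since $v$ is orthogonal to all step functions, $\varphi'(0)=0$. For almost every $t$,
\[
 \varphi''(t)=2\int v^2\ln\frac{f_t^2}{N_t}+4\|v\|^2-\frac{4t^2\|v\|^4}{N_t}.
\]
We have $N_t\ge\max\{\|a\|^2,t^2\}$, so \eqref{eq:step} gives $|f_t|/\sqrt{N_t}\le R+|v|$.
Thus $\varphi''\le4\int v^2\ln(R+|v|)+4\|v\|^2$. Insert this into
$\varphi(1)=\varphi(0)+\int_0^1(1-t)\varphi''(t)\dd t$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $C_\LSI\le\max\{C^Q_\LSI,\Csm\}+c\,\ell_*T_\Pi$.
\end{prop}

\begin{proof}
By truncation and homogeneity, it suffices to consider bounded $f\in\cD$ with $\|f\|=1$. Let
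$a$ and $v$ be as in Lemma~\ref{lem:rothaus}. Write $f=f^\flat+g$, where
$f^\flat=(-2R)\vee f\wedge2R$. Both $f^\flat$ and $g$ are non-decreasing functions of $f$, so
\begin{equation}\label{eq:energy}
 \cE(f^\flat)+\cE(g)\le\cE(f).
\end{equation}
Moreover, $\|g\|\le1$ and $\mu[g\ne0]\le1/(4R^2)=m_*/4$. Since $|a|\le R$,
\begin{equation}\label{eq:gv}
 |v|-3R\le|g|\le(|v|-R)_+ .
\end{equation}

\emph{Step 1: the upper part.} We claim that, pointwise,
\begin{equation}\label{eq:pointwise}
 2v^2\ln(R+|v|)\le g^2\ln g^2+c\,\ell_*v^2 .
\end{equation}
If $|v|\le6R$, the left-hand side is at most $v^2\ln(49R^2)$. Also $g^2\ln g^2\ge-v^2$, because
$g\neq0$ forces $|v|>1$. If $|v|>6R$, then \eqref{eq:gv} gives $R+|v|\le2|v|\le4|g|$ and
$0\le v^2-g^2\le6R|v|$. The left-hand side is then at most
\[
 g^2\ln(16g^2)+6v^2\,\frac R{|v|}\Big(\ln(4R^2)+2\ln\frac{|v|}R\Big).
\]
This proves \eqref{eq:pointwise}. As $\|g\|\le1$, we have
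$\int g^2\ln g^2\le\Ent[g^2]\le\Csm\,\cE(g)$.

\emph{Step 2: the lower part.} Let $a^\flat=\Pi f^\flat$. By \eqref{eq:gv},
\[
 \int|a-a^\flat|\le\int|g|\le\frac{\|v\|^2}{4R}.
\]
The map $b\mapsto\Ent[b^2]$ is $C^1$ on step functions, with gradient $2b\ln(b^2/\|b\|^2)$. On
the segment from $a^\flat$ to $a$ we have $\|b\|\le1$. By \eqref{eq:step}, the gradient is
bounded there pointwise by $2\sup_{0\le s\le R}|s\ln s^2|\le2R\ell_*$. Hence
\[
 \Ent[a^2]\le\Ent[(a^\flat)^2]+\tfrac12\ell_*\|v\|^2
 \le C^Q_\LSI\,\cE(f^\flat)+\tfrac12\ell_*\|v\|^2 .
\]

Lemma~\ref{lem:rothaus} and the two steps give
\[
 \Ent[f^2]\le C^Q_\LSI\,\cE(f^\flat)+\Csm\,\cE(g)+c\,\ell_*\|v\|^2 .
\]
We conclude by \eqref{eq:energy} and $\|v\|^2\le T_\Pi\,\cE(f)$.
\end{proof}

\subsection{Lower bound on the entropy}

Since $f\mapsto\Ent[f^2]$ is not convex, the projection $\Pi$ can increase the entropy. We
bound the increase for an extremal function.

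\begin{prop}\label{prop:lower}
We have $C^Q_\LSI\le C_\LSI+c\,\ell_*T_\Pi$.
\end{prop}

\begin{proof}
Write $C=C^Q_\LSI$. We may assume $C>C_\LSI$ and $C>\ell_*T_\Pi$. On the unit sphere of step
functions, the ratio $\Ent[a^2]/Q(a)$ is continuous away from $\pm1$. By linearization, its
upper limit at $\pm1$ is at most $2C^Q_\PI\le2C_\PI\le C_\LSI<C$. So $C$ is attained at a
non-constant $a$ with $\|a\|=1$, and we may take $\int a\ge0$. Let $u$ be the minimizer for
$Q(a)$, and put $v=u-a$. The functional $f\mapsto C\cE(f)-\Ent[(\Pi f)^2]$ is non-negative and
vanishes at $u$. Thus
\begin{equation}\label{eq:EL}
 C\,\cE(u,g)=\langle a\ln a^2,g\rangle,\qquad g\in\cD .
\end{equation}
Let $\Phi(t)=t^2\ln t^2-t^2+1\ge0$. Then $C\cE(u)=\Ent[a^2]=\int\Phi(a)$. In particular
$C\cE(u)\le\ell_*$, and so $\|v\|^2\le T_\Pi\cE(u)\le1$.

\emph{Step 1: energy at low levels.} For $0<s\le1/\me$ let $u_s=(-s)\vee u\wedge s$. We have
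$\mu[u<1/\me]\le c\Var[u]$. Indeed, this is Chebyshev's inequality if $\int u\ge1/2$, and
otherwise $\Var[u]\ge\Var[a]\ge3/4$. Also $\Var[u]\le C_\PI\cE(u)\le C\cE(u)$, and
$|t\ln t^2|\le c(1+\Phi(t))$ for all $t$. Applying \eqref{eq:EL} to $g=u_s-s$, we get
\begin{equation}\label{eq:low}
 \cE(u_s)\le\cE(u,u_s-s)\le\frac{2s}{C}\int_{\{u<s\}}|a\ln a^2|\le c\,s\,\cE(u).
\end{equation}

\emph{Step 2: Jensen's inequality.} Let $H_s$ be the convex function with $H_s(0)=0$ and
$H_s'(t)=(-s)\vee t\wedge s$. Since $\Phi''(t)=4\ln(\me|t|)$, the function
$\Phi+4\int_0^{1/\me}H_s\dd s/s$ is convex. Jensen's inequality in each $\cS_i$ and the bound
$H_s(u)-H_s(a)\le u_sv$ give
\[
 \int\Phi(a)\le\int\Phi(u)+4\int_0^{1/\me}\langle u_s,v\rangle\,\frac{\dd s}s .
\]
By \eqref{eq:low},
\[
 \langle u_s,v\rangle=\langle u_s-\Pi u_s,v\rangle
 \le T_\Pi\sqrt{\cE(u_s)\cE(u)}\le c\sqrt s\,T_\Pi\,\cE(u).
\]
Finally, $\int\Phi(u)=\Ent[u^2]+\Phi(\|u\|)$. Since $\|u\|^2=1+\|v\|^2$, we have
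$\Phi(\|u\|)\le\|v\|^4\le\|v\|^2$. Altogether $C\cE(u)\le(C_\LSI+cT_\Pi)\cE(u)$, and $\cE(u)>0$.
\end{proof}

Since $\Csm\le C_\LSI$ by definition, the proof of Theorem~\ref{thm:general} is complete.

\section{Application to metastable Markov chains}\label{sec:meta}

It remains to compare $Q$ with $\hE$. In Sections~\ref{ss:apriori} and~\ref{ss:proof} we assume
$qT\le\eps\le\eps_0$. We may enlarge $T$ so that $qT=\eps$, because only the inequality
defining $T$ is used.

\subsection{A priori estimates}\label{ss:apriori}

Since $\sum_{j\neq i}\hat c_{ij}=\capa_i\le qm_i$, we have
\begin{equation}\label{eq:q}
 \hE(a)\le2q\|a\|^2 .
\end{equation}
Testing with the indicator of a lightest valley, for which $m_*\le1/2$, gives
$\hC_\PI\ge1/(2q)$ and $\hC_\LSI\ge\ln(1/m_*)/q$. Hence
\begin{equation}\label{eq:Tsmall}
 T\le2\eps\,\hC_\PI,\qquad \ell_*T\le3\eps\,\hC_\LSI .
\end{equation}

For $b\in\R^K$ let $d(b)=\Pi h^b-b$. The definition of $T$ and \eqref{eq:q} immediately give
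$\hE(d(b))\le2\eps\,\hE(b)$, which would lead to an error of order $\sqrt\eps$. The next lemma
improves on this, uniformly in $K$.

\begin{lem}\label{lem:apriori}
With $\theta=\sqrt2\,\eps\,(7+3\ln(1/\eps))$, we have $\hE(d(b))\le\theta^2\,\hE(b)$ for all
$b\in\R^K$.
\end{lem}

\begin{proof}
The function $r=h^b-b$ vanishes on $M$ and satisfies $\|r\|^2\le T\hE(b)$. Let $P_t^M$ be the
semigroup of the chain killed in $M$. Every $g\in\cD$ vanishing on $M$ obeys
$\|g\|^2\le T\cE(g)$, so $\|P^M_t\|\le\me^{-t/T}$. Fix $t>0$ and put
\[
 Y=X(t\wedge\sigma),\qquad Z=b(Y)-b(X(0)).
\]
The process $s\mapsto h^b(X(s\wedge\sigma))$ is a bounded martingale. Therefore
\begin{equation}\label{eq:r}
 r(x)=\Ex_x[Z]+P_t^Mr(x).
\end{equation}
The quadratic variation of this martingale is the sum of its squared jumps. Under $\Prob_\mu$,
the sum of all squared jumps of $h^b(X)$ during $[0,t]$ has mean $2t\hE(b)$. Moreover,
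$\Ex_\mu[r(Y)^2]\le\|r\|^2$ by stationarity, since $r(Y)=0$ if $\sigma\le t$. From
$Z=h^b(Y)-h^b(X(0))-r(Y)+r(X(0))$ we obtain
\begin{equation}\label{eq:Z}
 \Ex_\mu[Z^2]\le6(t+T)\,\hE(b).
\end{equation}
For $b=\one_{\cS_i}$ this gives
\[
 \Prob_\mu[X(0)\in\cS_i,\ Y\notin\cS_i]\le6(t+T)\,q\,m_i .
\]
For general $b$, the variable $Z$ vanishes when $X(0)$ and $Y$ lie in the same valley. By the
Cauchy--Schwarz inequality and \eqref{eq:Z},
\[
 \sum_i\frac1{m_i}\Ex_\mu[Z;X(0)\in\cS_i]^2\le6(t+T)q\,\Ex_\mu[Z^2]\le36(t+T)^2q\,\hE(b).
\]
Applying $\Pi$ to \eqref{eq:r}, and using $d(b)=\Pi r$, we arrive at
\[
 \sqrt q\,\|d(b)\|\le\big(6(t+T)q+\me^{-t/T}\sqrt{qT}\big)\,\hE(b)^{1/2}.
\]
Choose $t=\frac T2\ln(1/\eps)$ and use \eqref{eq:q}.
\end{proof}

\begin{lem}[Comparison of the reduced forms]\label{lem:compare}
If $\kappa\le1/2$, then $Q\le(1+c\delta)\hE$ and $\hE\le(1+c\delta)Q$.
\end{lem}

\begin{proof}
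Take $\eps_0$ so small that $\theta\le1/2$. If $b+d(b)=0$, then $\hE(b)=0$ by
Lemma~\ref{lem:apriori}. In that case $b$ is constant, so $d(b)=0$ and $b=0$. Hence every
$a\in\R^K$ has the form $b+d(b)=\Pi h^b$, and
\[
 Q(a)\le\hE(b)\le(1-\theta)^{-2}\,\hE(a).
\]

Conversely, let $f\in\cD$, $b=\Pi_Mf$ and $g=f-h^b$, so that $\Pi_Mg=0$. With
$x=\hE(b)^{1/2}$ and $y=\cE(g)^{1/2}$,
\[
 \cE(f)\ge x^2+y^2-2\sqrt\kappa\,xy=(1-\kappa)x^2+(y-\sqrt\kappa\,x)^2 .
\]
We have $\Pi f=b+d(b)+\Pi g$, and $\hE(\Pi g)\le2q\|g\|^2\le2\eps y^2$. Thus
\[
 \hE(\Pi f)^{1/2}\le(1+\theta)x+\sqrt{2\eps}\,y
 =\big(1+\theta+\sqrt{2\eps\kappa}\big)x+\sqrt{2\eps}\,(y-\sqrt\kappa\,x).
\]
By the Cauchy--Schwarz inequality,
\[
 \hE(\Pi f)\le\Big(\frac{(1+\theta+\sqrt{2\eps\kappa})^2}{1-\kappa}+2\eps\Big)\cE(f)
 \le(1+c\delta)\,\cE(f).\qedhere
\]
\end{proof}

\subsection{Poincar\'e and logarithmic Sobolev inequalities}\label{ss:proof}

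\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compare}, the ratios $C^Q_\PI/\hC_\PI$ and $C^Q_\LSI/\hC_\LSI$ lie between
$1-c\delta$ and $1+c\delta$. Since $T_\Pi\le T$, Theorem~\ref{thm:general} and
\eqref{eq:Tsmall} give \eqref{eq:mainPI} and the lower bound in \eqref{eq:mainLSI}. They also give
\[
 C_\LSI\le\max\Big\{(1+c\delta)\hC_\LSI,\
 \Theta+c\,\Theta^{1/3}(\eps\hC_\LSI)^{2/3}+c\,\eps\hC_\LSI\Big\}.
\]
If $\Theta\le\hC_\LSI/2$, the second entry is at most $\hC_\LSI$, provided $\eps_0$ is small.
Otherwise it is at most $(1+c\eps^{2/3})\Theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let
\[
 r=\sup_f\frac{((\Pi f)_1-(\Pi f)_2)^2}{\cE(f)},\qquad
 r_M=\sup_f\frac{((\Pi_Mf)_1-(\Pi_Mf)_2)^2}{\cE(f)} .
\]
Then $r<\infty$ and $Q(a)=(a_1-a_2)^2/r$. Minimizing $\cE(h_1+g)$ over all $g$ with $\Pi_Mg=0$
gives $1/r_M=(1-\kappa)\capa(M_1,M_2)$. Since $\|\Pi f-\Pi_Mf\|^2\le T\cE(f)$,
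\[
 |\sqrt r-\sqrt{r_M}|\le\sqrt{T\Big(\frac1{m_1}+\frac1{m_2}\Big)}
 \le\sqrt{\frac{2\eps}{\capa(M_1,M_2)}} .
\]
Hence $r_M<\infty$, that is, $\kappa<1$. The right-hand side is at most $\sqrt{2\eps r_M}$, so
$Q=(1-\kappa)(1+O(\sqrt\eps))\hE$. Now apply Theorem~\ref{thm:general} and \eqref{eq:Tsmall}.
\end{proof}

\subsection{From \texorpdfstring{$\varrho$}{rho}-metastability to the parameters}

In this subsection the chain is in discrete time, so that $\cE(f)\le2\|f\|^2$. We use one
consequence of the capacitary inequality \cite[Theorem~2.1 and Proposition~2.5]{SS19}: if
$g\in\ell^2(\mu)$ vanishes on $M$, then
\begin{equation}\label{eq:mazya}
 \|g\|^2\le4T_0\,\cE(g).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:SS}]
\emph{Step 1: the local relaxation time.} Let $f\in\cD$ and $a=\Pi_Mf$. Let $f^*$ equal $a$ on
$M$ and $f$ elsewhere. By (H2),
\[
 \|f-f^*\|^2\le C_{\PI,\cM}\,\cE(f),\qquad
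 \cE(f^*)\le2\cE(f)+4\|f-f^*\|^2\le6\,C_{\PI,\cM}\,\cE(f).
\]
Put $\phi_i=f^*-a_i$. Then $h_i\phi_i$ vanishes on $M$, and $Lh_i$ vanishes outside $M$. We use
the elementary identity
\[
 (h\phi-h'\phi')^2=hh'(\phi-\phi')^2+(h-h')(h\phi^2-h'\phi'^2)
\]
for the values of $h_i$ and $\phi_i$ at the two ends of an edge. Summed over the edges, its
last term contributes $\int(-Lh_i)\,h_i\phi_i^2=0$. Since $\sum_ih_i(x)h_i(y)\le1$, we get
$\sum_i\cE(h_i\phi_i)\le\cE(f^*)$. By (H1), $h_i\ge1/K$ on $\cS_i$. Hence \eqref{eq:mazya} gives
\[
 \|f^*-a\|^2\le K^2\sum_i\|h_i\phi_i\|^2\le4K^2T_0\,\cE(f^*).
\]
The functions $f-f^*$ and $f^*-a$ have disjoint supports, so $T\le25K^2T_0\,C_{\PI,\cM}$. As
$q\le q_0$, this proves the first bound in \eqref{eq:param}.

\emph{Step 2: the irregularity.} For $x\in M_i$,
\[
 |Lh^a(x)|\le\sum_{j\ne i}|a_i-a_j|\sum_yp(x,y)h_j(y)\le\sum_{j\ne i}|a_i-a_j|\,e_{ij}(x).
\]
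We have $\int_{M_i}e_{ij}=\capa(M_i,M_j)\le\varrho\,\mu[M_i]$. Therefore (H3) implies
\[
 \int_{M_i}e_{ij}^2\le(\eta+\varrho)\capa(M_i,M_j).
\]
By the Dirichlet principle, $(a_i-a_j)^2\capa(M_i,M_j)\le\hE(a)$. It follows that
$\|Lh^a\|^2\le K^3(\eta+\varrho)\hE(a)$. If $\Pi_Mg=0$, then (H2) yields
\[
 \cE(h^a,g)^2\le\|Lh^a\|^2\,\|g\one_M\|^2\le K^3(\eta+\varrho)\,C_{\PI,\cM}\,\hE(a)\,\cE(g).
\]
This is the second bound in \eqref{eq:param}.

\emph{Step 3: conclusion.} Apply Theorem~\ref{thm:main} with $\eps=25K\zeta$. For the last
assertion, \eqref{eq:small} and \eqref{eq:Tsmall} give
\[
 \Theta\le2T\sup_x\ln\frac1{\mu(x)}\le2T(\Cmass+\ell_*)\le c\,\eps\,\Cmass\,\hC_\LSI .
\]
If $\Cmass\,\zeta$ is small, both maxima in \eqref{eq:mainLSI} are attained by their first entries.
\end{proof}

\section{Random field Curie--Weiss model}\label{sec:CW}

We use three results of \cite{SS19}, valid almost surely under the assumption stated before
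Corollary~\ref{cor:CW}. None of them needs non-degeneracy.
\begin{enumerate}
\item[(a)] \cite[Proposition~1.19]{SS19}. For $\gamma_1<\Delta$, large $n$ and then large $N$,
(H1) holds with $\varrho=\me^{-\gamma_1\beta N}$.
\item[(b)] \cite[Proposition~4.8]{SS19}. As $N\to\infty$, (H2) holds with
$C_{\PI,\cM}\le\exp((4\beta\xi_\infty/n+o(1))N)$.
\item[(c)] \cite[Lemma~4.7]{SS19}, which is based on the coupling of \cite{BBI12}. There is a
function $I$, depending only on $\beta$ and $\xi_\infty$, with $I(s)\to\infty$ as $s\to\infty$,
such that for all large $s$, all $i\ne j$ and all $\omega,\omega'\in M_i$,
\[
 e_{ij}(\omega)\le\me^{8\beta\xi_\infty sN/n}\,e_{ij}(\omega')+\me^{-I(s)N}.
\]
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:CW}]
Fix $\gamma_1\in(\gamma,\Delta)$, and then $s$ with $I(s)\ge\beta\gamma_1$. Averaging (c) over
$\omega'$ with respect to $\mu_{M_i}$ gives
\[
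 \max_{M_i}e_{ij}\le2\,\me^{8\beta\xi_\infty sN/n}\varrho .
\]
Since $\int_{M_i}e_{ij}^2\le\capa(M_i,M_j)\max_{M_i}e_{ij}$, hypothesis (H3) holds with $\eta$
equal to this upper bound. Moreover, $\Cmass=O(N)$ because $|H|=O(N)$. By (a) and (b), for
large $n$ both $\delta'$ and $\Cmass\,\zeta$ are $O(\me^{-\gamma\beta N})$. The last assertion
of Corollary~\ref{cor:SS} applies, as does its formula for $C_\PI$.
\end{proof}

\appendix
\section{Optimality of the error terms}\label{sec:ex}

All three examples are discrete-time chains with $K=2$, and $\eps=qT$. We specify $\mu$ and the
conductances $\mu(x)p(x,y)$; the remaining probability is put on loops.

The first two examples use the path $\{0,\dots,n\}$ with $\mu(k)=4^{-k}\mu(0)$, total mass
$1/2$, and conductance $\mu(k)/5$ between $k$ and $k+1$. If $f(0)=0$, then
\[
 \sqrt{\mu(k)}\,|f(k)|\le\sum_{j<k}2^{j-k}\sqrt{\mu(j)}\,|f(j+1)-f(j)| .
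\]
By Young's convolution inequality, $\sum_k\mu(k)f(k)^2$ is at most five times the energy of $f$
on the path. In both examples this gives $T,T_0\in[1,5]$. The $M_i$ are points, so
$\kappa=\eta=0$ and $C_{\PI,\cM}=1$, and we can take $\varrho\asymp\eps$.

\begin{ex}[The term $\eps\ln(1/\eps)$]
Let $\cS_1,\cS_2$ be two copies of the path, joined at their endpoints $n$ by an edge of
conductance $\mu(n)/5$. Let $M_1,M_2$ be the two copies of $0$. Then
$1/\capa(M_1,M_2)\asymp4^n$ is the sum of all edge resistances, and $\eps\asymp4^{-n}$.

We have $Q(a)=(a_1-a_2)^2/r$, where $r\asymp4^n$ is the energy of the unique unit flow from
$\mu[\,\cdot\,|\cS_1]$ to $\mu[\,\cdot\,|\cS_2]$. Through either copy of the edge $\{k,k+1\}$,
this flow is $2\mu[\{0,\dots,k\}]\le1-\mu(k)/2$. Therefore
\[
 \frac1{\capa(M_1,M_2)}-r\ge2\sum_{k<n}\frac{\mu(k)}2\cdot\frac5{\mu(k)}=5n .
\]
By \eqref{eq:small}, $\Theta=O(n)$, and so $\Csm=O(n)$. Theorem~\ref{thm:general} gives
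$C_\PI=r/4+O(1)$ and $C_\LSI=r/2+O(1)$. Thus both $1-C_\PI/\hC_\PI$ and $1-C_\LSI/\hC_\LSI$ are
at least of order $n4^{-n}\asymp\eps\ln(1/\eps)$.
\end{ex}

\begin{ex}[The maximum and the term $\eps^{2/3}$]
Let $\cS_1$ be the path, closed to a cycle by an edge $\{n,0\}$ of conductance $\mu(n)/5$. Add
a point $0'$ of mass $1/2$, joined to $0$ with conductance $\alpha/n$, where $\alpha>0$ is
fixed. Let $M_1=\{0\}$ and $M_2=\cS_2=\{0'\}$. Then $\eps\asymp1/n$ and $\hC_\LSI=n/(2\alpha)$.

The small sets are the non-empty subsets of $\{1,\dots,n\}$. For $g$ supported there and
$\phi=\sqrt\mu\,g$,
\[
 \cE(g)=\sum_{k=1}^n\phi_k^2-\frac45\sum_{k=1}^{n-1}\phi_k\phi_{k+1}.
\]
An interval of $w$ points thus has Dirichlet eigenvalue $\lambda_w=1-\frac45\cos\frac\pi{w+1}$,
and $\lambda_w-\frac15\asymp w^{-2}$. Passing to connected components, we see that $\Theta$ is
attained by some interval $I=\{j,\dots,j+w-1\}$. Hence $\Theta\le(n\ln4+O(1))/\lambda_w$. The
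interval formed by the last $\lceil n^{1/3}\rceil$ points shows that
$\Theta\ge5n\ln4\,(1-O(n^{-2/3}))$. Consequently, $\Theta\sim5n\ln4$, and $w$ is at least of
order $n^{1/3}$. By Theorem~\ref{thm:main},
\[
 \frac{C_\LSI}{\hC_\LSI}\longrightarrow\max\{1,\,10\,\alpha\ln4\}.
\]
So for large $\alpha$ the second formula in \eqref{eq:SS} fails, although $\varrho\to0$ and
$\eta=0$.

Let $g$ be the normalized Dirichlet ground state of $I$. Then $\phi$ is symmetric about the
midpoint of $I$, and therefore
\[
 \Ent[g^2]=\sum_k\phi_k^2\ln\phi_k^2+\sum_k\phi_k^2\ln\frac1{\mu(k)}
 \ge-\ln w+\ln\frac1{\mu[I]}+(w-1)\ln2 .
\]
Since $\cE(g)=\lambda_w\le1$, the difference $C_\LSI-\Theta$ is at least of order
$n^{1/3}\asymp\eps^{2/3}\Theta$. For $\alpha>1/(10\ln4)$, this shows that the exponent $2/3$ in
\eqref{eq:mainLSI} is optimal.
\end{ex}

\begin{ex}[The term $\kappa$]
Let $\cS=\{0,x,0'\}$ with masses $1/2-\alpha$, $\alpha$ and $1/2$. Give the edges $\{0,x\}$ and
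$\{x,0'\}$ the conductances $\alpha/2$ and $s\alpha/2$, where $s\in(0,1]$ is fixed. Let
$M_1=\cS_1=\{0,x\}$ and $M_2=\cS_2=\{0'\}$. Then $T\le2$ and $\eps\le2s\alpha$. In the notation
of the proof of Corollary~\ref{cor:two},
\[
 r_M=\frac{2(1-2\alpha)^2}{\alpha}+\frac2{s\alpha},\qquad
 \frac1{1-\kappa}=1+s(1-2\alpha)^2 .
\]
As $\alpha\to0$, we have $\eps\to0$ and $\kappa\to s/(1+s)$, while $\Theta=O(\ln(1/\alpha))$ is
negligible compared with $\hC_\LSI\asymp1/\alpha$. By Corollary~\ref{cor:two}, both
$C_\PI/\hC_\PI$ and $C_\LSI/\hC_\LSI$ tend to $1+s$. Hence the linear dependence on $\kappa$ is
optimal.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BCLS95} D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste.
Sobolev inequalities in disguise. \emph{Indiana Univ. Math. J.} 44, 1995.

\bibitem{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

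\bibitem{BL10} J.~Beltr\'an and C.~Landim.
Tunneling and metastability of continuous time Markov chains.
\emph{J. Stat. Phys.} 140, 2010.

\bibitem{BBI12} A.~Bianchi, A.~Bovier and D.~Ioffe.
Pointwise estimates and exponential laws in metastable systems via coupling methods.
\emph{Ann. Probab.} 40, 2012.

\bibitem{BG16} A.~Bianchi and A.~Gaudilli\`ere.
Metastable states, quasi-stationary distributions and soft measures.
\emph{Stochastic Process. Appl.} 126, 2016.

\bibitem{BEGK02} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein.
Metastability and low lying spectra in reversible Markov chains.
\emph{Comm. Math. Phys.} 228, 2002.

\bibitem{BdH15} A.~Bovier and F.~den Hollander.
\emph{Metastability: A Potential-Theoretic Approach}. Springer, 2015.

\bibitem{DSC96} P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.} 6, 1996.

\bibitem{GMT06} S.~Goel, R.~Montenegro and P.~Tetali.
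Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11, 2006.

\bibitem{HP18} J.~Hermon and Y.~Peres.
A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal
inequalities. \emph{Probab. Theory Related Fields} 170, 2018. arXiv:1609.07557.

\bibitem{JSTV04} M.~Jerrum, J.-B.~Son, P.~Tetali and E.~Vigoda.
Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains.
\emph{Ann. Appl. Probab.} 14, 2004.

\bibitem{MS14} G.~Menz and A.~Schlichting.
Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape.
\emph{Ann. Probab.} 42, 2014.

\bibitem{Ro81} O.~S.~Rothaus.
Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities.
\emph{J. Funct. Anal.} 42, 1981.

\bibitem{Ro85} O.~S.~Rothaus.
Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities.
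\emph{J. Funct. Anal.} 64, 1985.

\bibitem{SS19} A.~Schlichting and M.~Slowik.
Poincar\'e and logarithmic Sobolev constants for metastable Markov chains via capacitary
inequalities. \emph{Ann. Appl. Probab.} 29, 2019. Statement numbers refer to arXiv:1705.05135.

\bibitem{Si83} B.~Simon.
Semiclassical analysis of low lying eigenvalues, I.
\emph{Ann. Inst. H. Poincar\'e Sect. A} 38, 1983.

\end{thebibliography}
\end{document}
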